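# Blockwise bias correction for nonlinear operators and application to elliptic equations with a noisy coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductivity $a$ of a periodic medium has Hölder smoothness $s$ and is observed in Gaussian white noise of level $\delta$. We determine the minimax rate for estimating the solution of $-\operatorname{div}(a\nabla u)=f$, for every $s>0$, every dimension $d$ and every Sobolev loss of order at most one. The upper and lower bounds match up to constants. Besides the rate of the linearised problem, they contain a term $\delta^{8s/(4s+d)}$ caused by undetectable microstructure. Solving the equation with a spectral cut-off estimate of $a$ is shown to lose a power of $\delta$ at low smoothness. The optimal procedure applies to a general class of nonlinear operators, and corrects each frequency block of the output at its own resolution. It also estimates the effective conductivity at the optimal rate, which is parametric exactly when $s\ge d/4$.

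## 1 Introduction

### 1.1 Motivation

Let $a$ be a positive function on the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Given $e\in\mathbb R^d$ and a smooth function $f$ with mean zero, let $u_a\in H^1(\mathbb T^d)$ be the solution with mean zero of
$$-\operatorname{div}(aE_a)=f,\qquad E_a=e+\nabla u_a. \tag{1.1}$$
We know $e$ and $f$, but the coefficient is available only through
$$Y=a+\delta\dot W, \tag{1.2}$$
where $\dot W$ is a Gaussian white noise on $L^2(\mathbb T^d)$. This idealises $n=\delta^{-2}$ noisy measurements of the medium. We ask how accurately (1.1) can be solved from (1.2), with two targets in view.

*The potential.* Here $e=0$ and $f\neq0$. We estimate the function $u_a$ in $H^{1-r}$ for some $r\ge0$. The value $r=0$ gives the energy norm and $r=1$ the $L^2$ norm.

*The effective conductivity.* Here $f=0$. We estimate the matrix $A(a)$ defined by $A(a)e=\int aE_a$.

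Fine oscillations of $a$ do not average out of (1.1). In dimension one, for instance, $A(a)$ is the harmonic mean of $a$. An estimate of $a$ with little smoothing therefore contains a false microstructure, while one with much smoothing loses the true microstructure. Both errors change the solution at the largest scales.

When the coefficients are known and the source is noisy, minimax rates for elliptic equations were obtained by Lu et al. [15]. Inverse problems with error in the operator are studied in [5, 9, 4]. There the noise has independent entries in a matrix representation, so those results do not cover (1.2). Etter and Ying [6] reduce the error of noisy elliptic systems by shrinkage, and Le Bris, Legoll and Ruget [14] fit effective coefficients to coarse measurements of solutions. To our knowledge, the minimax rate for (1.1)–(1.2) had not been determined.

The closest results concern real-valued functionals. The rate $n^{-4s/(4s+d)}+n^{-1/2}$ is classical for quadratic and integral functionals [10, 1, 2]. Kerkyacharian and Picard [12] use a Taylor expansion of order three, and Tchetgen et al. [17] prune the frequencies of the higher-order terms. We use both ideas. Taylor expansions evaluated on independent subsamples appear in Koltchinskii and Li [13]. Chaubet and Divol [3] give a general scheme for real-valued functionals and obtain the same rate for eigenvalues of weighted Laplacians. For eigenfunctions, they prove that plug-in is optimal when $s\ge2$. The case treated here includes nonlocal, function-valued targets at smoothness levels where plug-in fails.

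We have three aims:

i) to construct an estimator for a general class of smooth nonlinear maps with values in a function space;

ii) to identify the minimax rates for $u_a$ and $A(a)$ for every $s>0$;

iii) to measure the loss incurred by smoothing the data first and solving the equation afterwards.

### 1.2 Main results and organisation of the paper

For $r\ge0$, put
$$\rho_\delta(r)=\delta^{8s/(4s+d)}+\begin{cases}\delta^{2(s+r)/(2s+d)}&\text{if }r<d/2,\\ \delta|\log\delta|^{1/2}&\text{if }r=d/2,\\ \delta&\text{if }r>d/2.\end{cases}$$
Over the Hölder ball $\mathcal A$ defined in Section 2.1, we prove that, as $\delta\to0$,
$$\inf_{\hat u}\sup_{a\in\mathcal A}\mathbb E\|\hat u-u_a\|_{H^{1-r}}^2\asymp\rho_\delta(r)^2,\qquad \inf_{\hat A}\sup_{a\in\mathcal A}\mathbb E|\hat A-A(a)|^2\asymp\delta^{16s/(4s+d)}+\delta^2. \tag{1.3}$$
One estimator is optimal for all $r$ simultaneously.

Section 2 gives the abstract assumption and the procedure. Section 3 states the upper bounds (Theorem 3.1) and the lower bounds (Theorem 3.2), and compares them with plug-in. Section 4 checks the assumption for (1.1) and deduces (1.3). The remaining proofs are in Section 5.

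## 2 Estimation by blockwise bias correction

### 2.1 Smooth operators of order zero

Let $(\psi_\lambda)$ be the real periodised Meyer wavelet basis of $L^2(\mathbb T^d)$. It splits into levels $\Lambda_j$, $j\ge0$, with $|\Lambda_j|\asymp2^{jd}$, and level $0$ consists of the constant function. Let $\Delta_j$ be the orthogonal projector onto level $j$, and $P_j=\sum_{i\le j}\Delta_i$. We use the following standard facts [8, Chapter 4]:
$$\|P_jh\|_\infty\lesssim\|h\|_\infty,\qquad \sum_{\lambda\in\Lambda_j}|\psi_\lambda(x)|\lesssim2^{jd/2},\qquad \|h\|_{H^{-r}}^2\asymp\sum_j2^{-2jr}\|\Delta_jh\|_2^2. \tag{2.1}$$
Write $\|h\|_{s,p}=\sup_j2^{js}\|\Delta_jh\|_p$ for the norm of $B^s_{p,\infty}$. For $p=\infty$ it is equivalent to the Hölder norm, or to the Zygmund norm when $s$ is an integer. Fix $s,M>0$ and $\kappa\in(0,1)$, and set
$$\mathcal A=\{a:\ \|a-1\|_{s,\infty}\le M,\ \|a-1\|_\infty\le\kappa\}.$$
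The contrast $(1+\kappa)/(1-\kappa)$ may be arbitrarily large.

The target is a map $\Phi:\mathcal A\to L^2(\mathbb T^d)$. Vector-valued maps are treated one coordinate at a time.

**Assumption 2.1.** There are a constant $Q$ and, for each $b\in\mathcal A$ and $k=1,2,3$, a $k$-linear map $T_k(b):(L^\infty)^k\to L^2$, such that the following holds for all $a,b\in\mathcal A$.

(i) *Expansion.* We have $\|\Phi(a)\|_{s,2}\le Q$ and, with $\eta=a-b$,
$$\Big\|\Phi(a)-\Phi(b)-\sum_{k=1}^3T_k(b)[\eta,\dots,\eta]\Big\|_2\le Q\|\eta\|_\infty^4.$$

(ii) *Integrability.* For every $i\in\{0,\dots,k\}$,
$$|\langle h_0,T_k(b)[h_1,\dots,h_k]\rangle|\le Q\|h_i\|_2\prod_{0\le m\le k,\ m\ne i}\|h_m\|_8.$$

(iii) *Decay between levels.* For every $i\in\{1,\dots,k\}$ and $j,\ell\ge0$, if $h_i=\Delta_jh_i$ then
$$\|\Delta_\ell T_k(b)[h_1,\dots,h_k]\|_2\le Q\,2^{(\ell-j)s}\|h_i\|_\infty\prod_{1\le m\le k,\ m\ne i}\|h_m\|_{s,\infty}.$$

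(iv) *Continuity.* $|\langle h_0,(T_1(a)-T_1(b))[h_1]\rangle|\le Q\|a-b\|_\infty\|h_0\|_8\|h_1\|_2$.

### 2.2 Blockwise reconstruction with noisy data

Let $(H_{im})_{0\le i,m\le3}$ be a Hadamard matrix with entries $\pm1$ whose first column consists of ones. Draw three independent auxiliary white noises $\dot B^1,\dot B^2,\dot B^3$ and put
$$Y^i=Y+\delta\sum_{m=1}^3H_{im}\dot B^m=a+2\delta\dot W^i,\qquad i=0,\dots,3.$$
The $\dot W^i$ are independent white noises, and $\mathbb E[2\dot W^i\mid Y]=\dot W$.

Choose the maximal output level $L$ and, for $0\le\ell\le L$, the input resolution $J_\ell$ as
$$L=\Big\lfloor\frac{2\log_2(1/\delta)}{2s+d}\Big\rfloor,\qquad J_\ell=\Big\lceil\frac{2(2s+d)L+(2s-d)\ell}{4s+d}\Big\rceil. \tag{2.2}$$
Fix a finite $\delta$-net of $\mathcal A$ for the supremum norm, contained in $\mathcal A$. The pilot estimator $b$ is a point of this net closest to $P_LY^0$. Put $Z^i=Y^i-b$ and
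$$\mathcal J_\ell=\{(j_1,j_2,j_3)\in\{0,\dots,J_\ell\}^3:\ j_1+j_2+j_3\le2.1\,J_\ell\}.$$
Define
$$\begin{aligned}\tilde\Phi=\sum_{\ell=0}^L\Delta_\ell\Big\{&\Phi(b)+T_1(b)[P_{J_\ell}Z^1]+T_2(b)[P_{J_\ell}Z^1,P_{J_\ell}Z^2]\\&+\sum_{(j_1,j_2,j_3)\in\mathcal J_\ell}T_3(b)[\Delta_{j_1}Z^1,\Delta_{j_2}Z^2,\Delta_{j_3}Z^3]\Big\}.\end{aligned} \tag{2.3}$$
Our estimator is $\hat\Phi=\mathbb E[\tilde\Phi\mid Y]$, the average of (2.3) over the auxiliary noises.

## 3 Main results

### 3.1 Minimax rates of convergence

Throughout, $\delta$ is sufficiently small. Implicit constants depend on $d,s,r,M,\kappa$, and also on $e$ and $f$ in statements about (1.1).

**Theorem 3.1 (Upper bounds).** *Under Assumption 2.1, for every $r\ge0$,*
$$\sup_{a\in\mathcal A}\mathbb E\|\hat\Phi-\Phi(a)\|_{H^{-r}}^2\lesssim Q^2\rho_\delta(r)^2. \tag{3.1}$$
*If $s>d/4$ and $r>d/2$, then for every $a\in\mathcal A$,*
$$\mathbb E\big\|\hat\Phi-\Phi(a)-\delta T_1(a)[\dot W]\big\|_{H^{-r}}^2=o(\delta^2). \tag{3.2}$$

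The Gaussian element $T_1(a)[\dot W]$ of $H^{-r}$ is defined after Lemma 5.1. Equation (1.1) shows that no term of (3.1) can be improved.

**Theorem 3.2 (Lower bounds).** *Let $e=0$, and let $f\ne0$ be smooth with mean zero. For every $r\ge0$,*
$$\inf_{\hat u}\sup_{a\in\mathcal A}\mathbb E\|\hat u-u_a\|_{H^{1-r}}^2\gtrsim\rho_\delta(r)^2.$$
*Moreover,*
$$\inf_{\hat A}\sup_{a\in\mathcal A}\mathbb E|\hat A-A(a)|^2\gtrsim\delta^{16s/(4s+d)}+\delta^2.$$
*The infima are over all estimators based on (1.2).*

### 3.2 Discussion

#### Comparison with plug-in

Let $\Pi_K$ be the Fourier projector onto the frequencies $|k|\le K$. Let $\hat a_K$ be $\Pi_KY$, clipped pointwise to $[1-\kappa,1+\kappa]$.

**Proposition 3.3.** *In the setting of Theorem 3.2, for every $r\ge0$,*
$$\inf_{K\ge0}\sup_{a\in\mathcal A}\mathbb E\|u_{\hat a_K}-u_a\|_{H^{1-r}}\gtrsim\delta^{4s/(2s+d)}.$$
*The same bound holds for $|A(\hat a_K)-A(a)|$.*

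This exceeds $\rho_\delta(r)$ by a power of $\delta$ whenever $s<\min(r,d/2)$. For example, take $d=3$, $s=1/4$ and the $L^2$ loss. Plug-in cannot do better than $n^{-1/7}$, whereas the minimax rate is $n^{-1/4}$.

#### The role of microstructure

For the $L^2$ loss, the term $\delta^{8s/(4s+d)}$ dominates when $s<1/4$ in dimension one, when $s<1/2$ in dimension two, and when $s<(\sqrt{73}-5)/8$ in dimension three. The hardest media then oscillate at the scale $\delta^{4/(4s+d)}$. This is finer than the scale at which $a$ can be recovered.

The dependence of $J_\ell$ on $\ell$ is specific to function-valued targets. With the single resolution $J_0$, the variance bound for the quadratic correction on level $\ell$ would be $2^{\ell d}\delta^{16s/(4s+d)}$. This is too large when $s<d/4$ and $r\le d/2$.

#### Extension to random design

Suppose we observe $a(X_m)+\xi_m$ for $m\le n$, with independent uniform points $X_m$ and independent standard Gaussian errors $\xi_m$. Split the sample in four, and replace each $Y^i$ by the empirical measure of one part, weighted by the responses. The four noises are independent and centred, with covariance at most $C/n$ times the identity.

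The proof of (3.1) uses the noise only through the classical pilot bound (5.1) and through Lemma 5.1. The left side of that lemma depends only on the covariances of the noises, and increases with each of them. So (3.1) also holds in this model, with $\delta=n^{-1/2}$.

We do not address adaptation to $s$, boundary conditions or discontinuous coefficients.

## 4 Application to elliptic equations

### 4.1 The potential

*Scientific context.* Equation (1.1) describes steady conduction and Darcy flow. The coefficient comes from measurements of the medium, and $u_a$ is the potential or pressure to be predicted.

*Checking Assumption 2.1.* For a vector field $F\in L^2$, let $\Gamma_bF=\nabla w$, where $w$ is periodic and $\operatorname{div}(b\nabla w)=\operatorname{div}F$. Since $\langle\Gamma_bF,G\rangle=\int b\,\Gamma_bF\cdot\Gamma_bG$, the operator $\Gamma_b$ is self-adjoint on $L^2$, with norm at most $(1-\kappa)^{-1}$.

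We need one result from regularity theory, the Calderón–Zygmund estimate for continuous coefficients:
$$\|\Gamma_bF\|_q\le C\|F\|_q,\qquad1<q<\infty. \tag{4.1}$$
Here $C$ depends only on $d,q,\kappa$ and the modulus of continuity of $b$. See [7, Chapter 7] for $q\ge2$; the case $q<2$ follows by duality. In particular, (4.1) is uniform over $b\in\mathcal A$.

**Lemma 4.1.** *Uniformly in $b\in\mathcal A$,*
$$\|hF\|_{s,2}\lesssim\|h\|_{s,\infty}\|F\|_{s,2},\qquad\|F\cdot G\|_{s,1}\lesssim\|F\|_{s,2}\|G\|_{s,2},\qquad\|\Gamma_bF\|_{s,2}\lesssim\|F\|_{s,2}.$$

*Proof.* Let $\tau_y$ be translation by $y$, let $D_y=\tau_y-\mathrm{Id}$, and fix an integer $m>s$. By the characterisation of Besov spaces through differences [18, Chapter 3],
$$\|F\|_{s,p}\asymp\max_{0\le i\le m}\ \sup_{0<|y|\le1}|y|^{-si/m}\|D_y^iF\|_p. \tag{4.2}$$
Indeed, the indices $i=0,m$ give the norm, and an intermediate index is controlled by the norm of smoothness $si/m<\min(i,s)$.

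The two product bounds follow from (4.2), Hölder's inequality and the rule
$$D_y^i(hF)=\sum_{l=0}^i\binom il(D_y^lh)(\tau_y^lD_y^{i-l}F).$$
Now put $G=\Gamma_bF$ and apply $D_y^i$ to $\operatorname{div}(bG)=\operatorname{div}F$. Since $D_y^iG$ is a gradient,
$$D_y^iG=\Gamma_b\Big(D_y^iF-\sum_{l=1}^i\binom il(D_y^lb)(\tau_y^lD_y^{i-l}G)\Big).$$
Induction on $i$ gives $\|D_y^iG\|_2\lesssim|y|^{si/m}\|F\|_{s,2}$. ∎

Write $f=-\operatorname{div}F$ with $F=\nabla(-\Delta)^{-1}f$.

**Proposition 4.2.** *The field $\Phi(a)=E_a$ and the flux $\Phi(a)=aE_a$ satisfy Assumption 2.1 with $Q=C(|e|+\|F\|_{s,\infty})$, where $C$ depends only on $d,s,M,\kappa$.*

*Proof.* By linearity we may assume $|e|+\|F\|_{s,\infty}=1$. Since $E_b=e+\Gamma_b(F-be)$, (4.1) and Lemma 4.1 give $\|E_b\|_8+\|E_b\|_{s,2}+\|bE_b\|_{s,2}\lesssim1$.

With $\eta=a-b$, subtracting the equations for $a$ and $b$ yields the usual perturbation identities [16]:
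$$E_a=E_b-\Gamma_b\eta E_a,\qquad\Gamma_a=\Gamma_b-\Gamma_b\eta\Gamma_a. \tag{4.3}$$
Here scalar functions act by multiplication. Hence $\Phi(a)=\Phi(b)+S_b\eta E_a$, where $S_b=-\Gamma_b$ for the field and $S_b=\mathrm{Id}-b\Gamma_b$ for the flux. In both cases $S_b$ and $S_b^*$ are bounded on $L^q$, $1<q<\infty$, and on $B^s_{2,\infty}$. Define
$$T_k(b)[h_1,\dots,h_k]=S_bh_1(-\Gamma_bh_2)\cdots(-\Gamma_bh_k)E_b.$$

(i) Iterating (4.3), the remainder equals $S_b\eta(-\Gamma_b\eta)^3E_a$. Its $L^2$ norm is $\lesssim\|\eta\|_\infty^4$.

(ii) Put $h_i$ in $L^2$, and put $E_b$ and the other $k$ functions in $L^8$. The reciprocal exponents sum to $1/2+(k+1)/8\le1$. Apply Hölder's inequality and (4.1) alternately, from right to left. All intermediate exponents lie in $[8/7,8]$.

(iii) Let $g=\Delta_\ell g$ with $\|g\|_2=1$, so that $\|g\|_{s,2}=2^{\ell s}$. Move the operators to the left of $h_i$ onto $g$. This gives
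$$\langle g,T_k(b)[h_1,\dots,h_k]\rangle=\int h_i\,U\cdot V,$$
where $U$ is built from $g,h_1,\dots,h_{i-1}$ and $V$ from $h_{i+1},\dots,h_k,E_b$. By Lemma 4.1,
$$\|U\cdot V\|_{s,1}\lesssim2^{\ell s}\prod_{m\ne i}\|h_m\|_{s,\infty}.$$
If $h_i=\Delta_jh_i$, the integral is at most $\|h_i\|_\infty2^{-js}\|U\cdot V\|_{s,1}$ in absolute value.

(iv) We have $\langle h_0,T_1(b)[h_1]\rangle=\int h_1\,(S_b^*h_0)\cdot E_b$. By (4.1) and (4.3),
$$\|(S_a^*-S_b^*)h_0\|_4\lesssim\|\eta\|_\infty\|h_0\|_4,\qquad\|E_a-E_b\|_4\lesssim\|\eta\|_\infty.$$
Hölder's inequality concludes. ∎

*The resulting rate.* Take $e=0$, let $\hat E$ be the estimator of the field, and set $\hat u=\Delta^{-1}\operatorname{div}\hat E$. Then $\|\hat u-u_a\|_{H^{1-r}}\lesssim\|\hat E-E_a\|_{H^{-r}}$. Theorems 3.1 and 3.2 give the first half of (1.3).

### 4.2 The effective conductivity

*Scientific context.* The matrix $A(a)$ is the conductivity seen at large scales in a material whose periodic cell is $a$ [16]. Here the data are a noisy image of that cell.

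*The resulting rate.* Take $f=0$. Define $\hat Ae$ as the integral of the estimator of the flux, which is linear in $e$. Integration is continuous on $H^{-r}$. So Proposition 4.2, Theorem 3.1 with $r>d/2$ and Theorem 3.2 give the second half of (1.3).

For the flux, $S_a^*e=e-\Gamma_a(ae)=E_a$, and therefore $\langle e,T_1(a)[h]\rangle=\int h|E_a|^2$. When $s>d/4$, (3.2) yields
$$\delta^{-1}\,e\cdot(\hat A-A(a))e\longrightarrow\mathcal N\Big(0,\int|E_a|^4\Big)\quad\text{in law}.$$
The limiting variance is the squared $L^2$ norm of the derivative of the functional, that is, the Cramér–Rao bound.

## 5 Proofs

### 5.1 Preliminary estimates

*The pilot.* Put $\eta=a-b$. Then $\|\eta\|_{s,\infty}\le2M$ and $\|\eta\|_\infty\le2\|P_LY^0-a\|_\infty+\delta$. Also $\|P_La-a\|_\infty\lesssim2^{-Ls}$ and $\delta2^{Ld/2}\asymp2^{-Ls}$. By (2.1) and the moment bound for a maximum of Gaussian variables,
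$$\mathbb E\|\eta\|_\infty^8\lesssim2^{-8Ls}L^4. \tag{5.1}$$

*The resolutions.* Put $\varepsilon_\ell=2^{(\ell-2J_\ell)s}$. Since $\delta^2\asymp2^{-(2s+d)L}$, (2.2) gives
$$\varepsilon_\ell\asymp\delta^22^{(\ell+J_\ell)d/2}\asymp\delta^{8s/(4s+d)}\,2^{3\ell sd/(4s+d)},\qquad2^{J_\ell d}\lesssim\delta^{-4}. \tag{5.2}$$
The last bound only needs checking at $\ell=0$ and $\ell=L$, because $J_\ell$ is affine in $\ell$ up to rounding. We claim that
$$\sum_{\ell\le L}2^{-2\ell r}\varepsilon_\ell^2\lesssim R_\delta:=\delta^{16s/(4s+d)}+\delta^{4(s+r)/(2s+d)}. \tag{5.3}$$
The terms are comparable to a geometric sequence. If its ratio is less than one, the sum is $\lesssim\varepsilon_0^2$. Otherwise it is $\lesssim L2^{-2Lr}\varepsilon_L^2$. Since $\varepsilon_L\asymp2^{-Ls(8s+d)/(4s+d)}$, this is $\lesssim2^{-2L(s+r)}$, which proves (5.3).

Note that $R_\delta\lesssim\rho_\delta(r)^2$, and that $R_\delta=o(\delta^2)$ when $s>d/4$ and $r>d/2$.

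*Multilinear forms in the noise.* The next lemma turns Assumption 2.1(ii) into a variance bound in which one noisy argument contributes no dimension factor.

**Lemma 5.1.** *Fix $b$ and a nonempty set $N\subset\{1,\dots,k\}$. For $m\in N$, let $h_m$ be $\Delta_{j_m}\dot W^m$ or $P_{j_m}\dot W^m$. Let the other $h_m$ be deterministic. For every $i\in N$,*
$$\mathbb E\|\Delta_\ell T_k(b)[h_1,\dots,h_k]\|_2^2\lesssim Q^22^{\ell d}\prod_{m\in N\setminus\{i\}}2^{j_md}\prod_{m\notin N}\|h_m\|_\infty^2.$$

*Proof.* Let $h_0$ be the projection onto level $\ell$ of a further independent white noise. The left side equals $\mathbb E\langle h_0,T_k(b)[h_1,\dots,h_k]\rangle^2$.

Condition on all the $h_m$ with $m\neq i$. The bracket is then a linear form in the standard Gaussian vector $h_i$, and its second moment is the squared norm of that form. By (ii), this is at most $Q^2\prod_{m\ne i}\|h_m\|_8^2$.

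By (2.1), $\Delta_j\dot W(x)$ and $P_j\dot W(x)$ are Gaussian with variance $\lesssim2^{jd}$. Their $L^8$ norms thus have second moment $\lesssim2^{jd}$. Independence concludes. ∎

For $k=1$, the lemma shows that the martingale $J\mapsto\Delta_\ell T_1(a)[P_J\dot W]$ converges in $L^2$, with second moment $\lesssim Q^22^{\ell d}$. When $r>d/2$, the sum of these limits over $\ell$ converges in $H^{-r}$. This defines $T_1(a)[\dot W]$.

### 5.2 Proof of Theorem 3.1

By homogeneity we take $Q=1$. By Jensen's inequality it suffices to prove (3.1) for $\tilde\Phi$. We condition on $Y^0$, so that $b$ is fixed and $Z^i=\eta+2\delta\dot W^i$, and write $T_k=T_k(b)$.

Let $\bar\Phi$ be (2.3) with every $Z^i$ replaced by $\eta$, and let $\Phi_3=\Phi(b)+\sum_{k\le3}T_k[\eta,\dots,\eta]$. Then $\tilde\Phi-\Phi(a)=I+II+III+IV$, with
$$I=P_L\Phi(a)-\Phi(a),\quad II=P_L(\Phi_3-\Phi(a)),\quad III=\bar\Phi-P_L\Phi_3,\quad IV=\tilde\Phi-\bar\Phi.$$

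• *The terms I and II.* By (i), $\|I\|_{H^{-r}}^2\lesssim2^{-2L(s+r)}\lesssim R_\delta$. By (i) and (5.1),
$$\mathbb E\|II\|_{H^{-r}}^2\lesssim\delta^{16s/(2s+d)}|\log\delta|^4\lesssim R_\delta.$$

• *The term III.* Fix $\ell\le L$ and write $J=J_\ell$. The difference $T_k[\eta,\dots,\eta]-T_k[P_J\eta,\dots,P_J\eta]$ is a sum of $k$ terms. In each of them, one argument is $\sum_{j>J}\Delta_j\eta$ and the others are $\eta$ or $P_J\eta$. The series converges uniformly, so by (ii) it can be taken out of $T_k$. By (iii), the projection of the difference onto level $\ell$ has norm
$$\lesssim\sum_{j>J}2^{(\ell-j)s}2^{-js}\lesssim\varepsilon_\ell.$$

It remains to account for the triples in $\{0,\dots,J\}^3\setminus\mathcal J_\ell$. By (ii) with $i=0$, each has $L^2$ norm $\lesssim2^{-(j_1+j_2+j_3)s}\le2^{-2.1Js}$. There are at most $(J+1)^3$ of them, so their total is $\lesssim2^{-2Js}\le\varepsilon_\ell$. By (5.3), $\|III\|_{H^{-r}}^2\lesssim R_\delta$.

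• *The term IV, preliminary decomposition.* Expand (2.3) by multilinearity. Then $IV$ is the sum of the terms in which a nonempty set $N$ of arguments carries noise. Write $IV=V+VI$, where
$$V=2\delta\sum_{\ell\le L}\Delta_\ell T_1[P_{J_\ell}\dot W^1]$$
and $VI$ collects the terms with $k=2,3$.

• *The term V.* Lemma 5.1 gives
$$\mathbb E\|V\|_{H^{-r}}^2\lesssim\delta^2\sum_{\ell\le L}2^{\ell(d-2r)}\lesssim\rho_\delta(r)^2.$$

• *The term VI.* Every deterministic argument has supremum norm $\lesssim\|\eta\|_\infty\le2$. Lemma 5.1 and (5.2) bound the conditional second moment of a single term on level $\ell$, up to a constant, as follows.

| Order | One noisy argument | Two noisy arguments | Three noisy arguments |
|---|---|---|---|
| $k=2$ | $\delta^22^{\ell d}\Vert\eta\Vert_\infty^2$ | $\varepsilon_\ell^2$ | none |
| $k=3$ | $\delta^22^{\ell d}\Vert\eta\Vert_\infty^4$ | $\varepsilon_\ell^2\Vert\eta\Vert_\infty^2$ | $\varepsilon_\ell^2\delta^{0.4}$ |

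For the last entry, choose $i$ with the largest $j_i$. The other two levels sum to at most $1.4J_\ell$, so the lemma gives
$$\delta^62^{\ell d}2^{1.4J_\ell d}\lesssim\varepsilon_\ell^2\,\delta^22^{0.4J_\ell d}\lesssim\varepsilon_\ell^2\delta^{0.4}.$$

Summing the cubic terms by the triangle inequality costs a factor $(J_\ell+1)^6\lesssim|\log\delta|^6$. By (5.1), each cubic entry contains, after taking expectations, an extra positive power of $\delta$ that absorbs this factor. Hence, for some $c>0$,
$$\mathbb E\|VI\|_{H^{-r}}^2\lesssim R_\delta+\delta^{2+c}\sum_{\ell\le L}2^{\ell(d-2r)}. \tag{5.4}$$

• *Completion.* These estimates prove (3.1).

Now let $s>d/4$ and $r>d/2$. The second moments of $I$, $II$, $III$ and $VI$ are then $o(\delta^2)$. The proof of Lemma 5.1, with (iv) in place of (ii), shows that replacing $T_1(b)$ by $T_1(a)$ in $V$ causes an error of second moment $\lesssim\delta^2\mathbb E\|\eta\|_\infty^2=o(\delta^2)$.

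For each fixed $\ell$ we have $J_\ell\to\infty$, and $\sum_\ell2^{\ell(d-2r)}<\infty$. Dominated convergence therefore gives
$$\mathbb E\big\|\tilde\Phi-\Phi(a)-2\delta T_1(a)[\dot W^1]\big\|_{H^{-r}}^2=o(\delta^2).$$
Taking conditional expectations given $Y$ yields (3.2). ∎

### 5.3 Proof of Theorem 3.2

#### Preliminaries: an energy inequality

Write $E$ and $\Gamma$ for $E_a$ and $\Gamma_a$ at $a\equiv1$. Then $E$ is smooth and $\Gamma$ is the orthogonal projector onto gradients.

For the potential, put $\Theta(a)=\int fu_a$. For the effective conductivity, fix a unit vector $e$ and put $\Theta(a)=-e\cdot A(a)e$. In both cases $E\not\equiv0$, and a lower bound for estimating $\Theta$ is a lower bound for the original problem.

**Lemma 5.2.** *For every measurable $\eta$ with $\|\eta\|_\infty\le\kappa$,*
$$\Theta(1+\eta)\ge\Theta(1)-\int\eta|E|^2+\tfrac12\|\Gamma(\eta E)\|_2^2.$$

*Proof.* Let $a=1+\eta$. For the potential, $\Theta(a)=\max_v\{2\int E\cdot\nabla v-\int a|\nabla v|^2\}$, and we substitute $\nabla v=E+\nabla w$. For the effective conductivity, $\Theta(a)=-\min_w\int a|e+\nabla w|^2$. Expanding the squares gives, in both cases,
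$$\Theta(a)=\Theta(1)-\int\eta|E|^2+\max_w\Big\{-2\int\eta E\cdot\nabla w-\int a|\nabla w|^2\Big\}.$$
Use $a\le2$ and take $\nabla w=-\Gamma(\eta E)/2$. ∎

#### Two families of perturbations

Choose $x_0$ with $v:=E(x_0)\ne0$, and a nonzero $\varphi\in C_c^\infty((0,1)^d)$. Put $\omega=v\cdot\nabla\varphi$, which is nonzero. Fix a cube $\mathcal C$ around $x_0$ on which
$$|E-v|\le\min\Big\{\frac{|v|}4,\ \frac{\|\omega\|_2}{2\|\nabla\varphi\|_2}\Big\}.$$

*Bumps.* For small $h>0$, let $\mathcal Z=\{z\in\mathbb Z^d:h(z+[0,1]^d)\subset\mathcal C\}$, so that $|\mathcal Z|\asymp h^{-d}$. Put $\omega_z(x)=\omega(x/h-z)$ and $\varphi_z(x)=h\varphi(x/h-z)$. By the choice of $\mathcal C$,
$$w_z:=\int\omega_zE\cdot\nabla\varphi_z\ge\tfrac12\|\omega\|_2^2h^d. \tag{5.5}$$
Let the $\theta_z$ be independent uniform signs, and set
$$\eta_\theta=ch^s\sum_{z\in\mathcal Z}\theta_z\omega_z. \tag{5.6}$$
By (4.2), $1+\eta_\theta\in\mathcal A$ when $c>0$ is small. Testing $\Gamma(\eta_\theta E)$ against $\sum_z\theta_z\nabla\varphi_z$, whose $L^2$ norm is $\lesssim1$, gives
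$$\|\Gamma(\eta_\theta E)\|_2\gtrsim ch^s\quad\text{for every }\theta. \tag{5.7}$$

*Waves.* Let $g_k(x)=\sqrt2\cos(2\pi k\cdot x)$ and
$$\mathcal K=\{k\in\mathbb Z^d:\ k\cdot v\ge|k||v|/2,\ |k|\ge K_0\}.$$
The $g_k$, $k\in\mathcal K$, are orthonormal. If $K_0$ is large, then for every $r\ge0$,
$$\|\Gamma(g_kE)\|_{H^{-r}}\gtrsim|k|^{-r},\qquad k\in\mathcal K. \tag{5.8}$$
To see this, fix a nonzero smooth $\chi\ge0$ supported in $\mathcal C$. Test against $|k|^{-1}\nabla(\chi\sin(2\pi k\cdot x))$, whose $H^r$ norm is $\lesssim|k|^r$. The pairing equals
$$2\sqrt2\,\pi\int\chi\cos^2(2\pi k\cdot x)\,\frac{E\cdot k}{|k|}+O(|k|^{-1}).$$
It is bounded below because $E\cdot k/|k|\ge|v|/4$ on $\mathcal C$.

#### The four lower bounds

The second bound below is an Ingster-type mixture argument [11]. In the last two, the operator is drawn at random at the level of the noise and its inverse is linearised, as in [4, Section 5.3].

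• *The term $\delta$.* The laws of $Y$ under the constants $a=1$ and $a=1+\delta$ have Kullback divergence $1/2$, while $|\Theta(1+\delta)-\Theta(1)|\asymp\delta$. The two-point method gives a squared risk $\gtrsim\delta^2$.

• *The term $\delta^{8s/(4s+d)}$.* By the previous bound we may assume $s<d/4$. Use (5.6) with $h=\delta^{4/(4s+d)}$. Let $\mathbb P_0$ be the law of $Y$ under $a=1$, and $\mathbb P_1$ its law under the random coefficient $1+\eta_\theta$. With $\mu=c^2\|\omega\|_2^2h^{2s+d}/\delta^2$, we have
$$1+\chi^2(\mathbb P_1,\mathbb P_0)=(\cosh\mu)^{|\mathcal Z|}\le\exp(|\mathcal Z|\mu^2/2)\le\exp(Cc^4).$$
Fix $c$ so small that the total variation distance is at most $1/4$.

The variable $\int\eta_\theta|E|^2$ is centred, with variance $\lesssim h^{2s+d}=o(h^{4s})$. By Lemma 5.2 and (5.7), there is $t\asymp h^{2s}$ such that $\Theta(1+\eta_\theta)\ge\Theta(1)+2t$ with probability at least $3/4$.

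For any estimator $\hat\Theta$,
$$\mathbb P_0(\hat\Theta\ge\Theta(1)+t)+\mathbb P_1(\hat\Theta<\Theta(1)+t)\ge3/4.$$
So under one of the two priors, the error is at least $t$ with probability at least $1/4$. The squared risk is $\gtrsim h^{4s}=\delta^{16s/(4s+d)}$.

This completes the proof for $A(a)$. For the potential, put $\hat E=\nabla\hat u$. It suffices to bound $\mathbb E\|\hat E-E_a\|_{H^{-r}}^2$ from below.

• *The term $\delta^{2(s+r)/(2s+d)}$.* Use the prior $a=1+\eta_\theta$ with $h=\delta^{2/(2s+d)}$. Each sign is now observed at a constant signal-to-noise ratio, so $\mathbb E\operatorname{Var}(\theta_z\mid Y)\gtrsim1$. By (4.3),
$$t_z:=\langle E_a-E,\nabla\varphi_z\rangle=-ch^s\theta_zw_z-\langle\eta_\theta(E_a-E),\nabla\varphi_z\rangle.$$
The $\varphi_z$ have disjoint supports, and $\|E_a-E\|_2\lesssim h^s$. So the squares of the last terms sum to $O(h^{d+4s})$. With $\hat t_z=\langle\hat E-E,\nabla\varphi_z\rangle$, (5.5) gives, for some $c'>0$,
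$$\mathbb E\sum_z(\hat t_z-t_z)^2\ge c'h^{d+2s}-Ch^{d+4s}\gtrsim h^{d+2s}.$$

For real numbers $x_z$ we have $\|\sum_zx_z\nabla\varphi_z\|_{H^r}^2\lesssim h^{d-2r}\sum_zx_z^2$. This follows from the disjoint supports when $r$ is an integer, and by interpolation otherwise. By duality,
$$\sum_z(\hat t_z-t_z)^2\lesssim h^{d-2r}\|\hat E-E_a\|_{H^{-r}}^2.$$
The squared risk is therefore $\gtrsim h^{2(s+r)}$.

• *The logarithm at $r=d/2$.* Let $K=\delta^{-1/(2d+2s)}$ and $\eta=\delta\sum_{k\in\mathcal K,\,|k|\le K}\theta_kg_k$, with independent uniform signs. Then $\|\eta\|_{s,\infty}\lesssim\delta K^{d+s}\to0$, so $a=1+\eta\in\mathcal A$. By (4.3),
$$\|E_a-E+\Gamma(\eta E)\|_2\lesssim\|\eta\|_\infty^2\lesssim\delta^2K^{2d}\le\delta.$$
The signs are independent given $Y$, and their expected posterior variance is a positive constant. By (5.8), the Bayes risk for estimating $\Gamma(\eta E)$ is
$$\gtrsim\delta^2\sum_{k\in\mathcal K,\,|k|\le K}|k|^{-d}\asymp\delta^2|\log\delta|.$$
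The remainder contributes $O(\delta^2)$, so the same bound holds for $E_a$. ∎

### 5.4 Proof of Proposition 3.3

It suffices to bound the bias of $\Theta(\hat a_K)$ from below.

Suppose first that $K\le\delta^{-2/(2s+d)}$. Choose $k\in\mathcal K$ with $K<|k|\lesssim K+1$, and put $\eta=c|k|^{-s}g_k$ with $c$ so small that $1\pm\eta\in\mathcal A$. The law of $\hat a_K$ is the same under $1$, $1+\eta$ and $1-\eta$. By Lemma 5.2 and (5.8),
$$\Theta(1+\eta)+\Theta(1-\eta)-2\Theta(1)\ge\|\Gamma(\eta E)\|_2^2\gtrsim(K+1)^{-2s}.$$
So the bias is $\gtrsim\delta^{4s/(2s+d)}$ at one of these three coefficients.

Suppose now that $K>\delta^{-2/(2s+d)}$, and take $a=1$. The field $X=\delta\Pi_K\dot W$ is stationary and Gaussian, with variance $\sigma^2\asymp\delta^2K^d$. The function $\eta=\hat a_K-1$ is $X$ clipped to $[-\kappa,\kappa]$, so $\mathbb E\eta(x)=0$.

By Gaussian integration by parts, the projection of $\eta(x)$ onto the first Wiener chaos is $\beta X(x)$, where $\beta=\mathbb P(|X(x)|\le\kappa)\gtrsim\min(1,1/\sigma)$. Lemma 5.2, orthogonality of the chaoses and (5.8) give
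$$\mathbb E\,\Theta(\hat a_K)-\Theta(1)\ge\tfrac12\beta^2\,\mathbb E\|\Gamma(XE)\|_2^2\gtrsim\beta^2\delta^2K^d\gtrsim\min(\sigma^2,1)\gtrsim\delta^{4s/(2s+d)}.$$
This proves the proposition. ∎

## References

[1] P. J. Bickel and Y. Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā A* 50, 1988.

[2] L. Birgé and P. Massart. Estimation of integral functionals of a density. *Ann. Statist.* 23, 1995.

[3] Y. Chaubet and V. Divol. Minimax spectral estimation of weighted Laplace operators. Preprint, 2025.

[4] S. Delattre, M. Hoffmann, D. Picard and T. Vareschi. Blockwise SVD with error in the operator and application to blind deconvolution. arXiv:1204.2964, 2012.

[5] S. Efromovich and V. Koltchinskii. On inverse problems with unknown operators. *IEEE Trans. Inform. Theory* 47, 2001.

[6] P. A. Etter and L. Ying. Operator shifting for noisy elliptic systems. *Res. Math. Sci.* 10, 2023.

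[7] M. Giaquinta and L. Martinazzi. *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed. Edizioni della Normale, 2012.

[8] E. Giné and R. Nickl. *Mathematical Foundations of Infinite-Dimensional Statistical Models*. Cambridge University Press, 2016.

[9] M. Hoffmann and M. Reiß. Nonlinear estimation for linear inverse problems with error in the operator. *Ann. Statist.* 36, 2008.

[10] I. A. Ibragimov, A. S. Nemirovskii and R. Z. Khas'minskii. Some problems on nonparametric estimation in Gaussian white noise. *Theory Probab. Appl.* 31, 1987.

[11] Yu. I. Ingster and I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.

[12] G. Kerkyacharian and D. Picard. Estimating nonquadratic functionals of a density using Haar wavelets. *Ann. Statist.* 24, 1996.

[13] V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. Preprint, 2023.

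[14] C. Le Bris, F. Legoll and S. Ruget. Effective approximations of solutions to highly oscillatory diffusion equations from coarse measurements. arXiv:2602.14820, 2026.

[15] Y. Lu, H. Chen, J. Lu, L. Ying and J. Blanchet. Machine learning for elliptic PDEs: fast rate generalization bound, neural scaling law and minimax optimality. *ICLR*, 2022.

[16] G. W. Milton. *The Theory of Composites*. Cambridge University Press, 2002.

[17] E. Tchetgen, L. Li, J. Robins and A. van der Vaart. Minimax estimation of the integral of a power of a density. *Statist. Probab. Lett.* 78, 2008.

[18] H.-J. Schmeisser and H. Triebel. *Topics in Fourier Analysis and Function Spaces*. Wiley, 1987.
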